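# The exact law of the constrained LASSO under Gaussian design, with optimal concentration and a central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stojnic (2013) found the values around which the error and the residual of the $\ell_1$-constrained LASSO concentrate. We determine their exact joint law, for every sample size, signal and closed convex constraint, on the event that the data are not interpolated. From this law we derive sub-Gaussian concentration at the optimal rate $m^{-1/2}$, with universal constants. We also derive a joint central limit theorem for the LASSO error and residual, with explicit covariance, and the limiting law of the worst-case error inside the Donoho–Tanner critical window.

## 1. Introduction

### 1.1 Setting

Let $y=A\tilde x+v$, where $A\in\mathbb R^{m\times n}$ has i.i.d. $N(0,1)$ entries and $v\sim N(0,\sigma^2I_m)$ is independent of $A$. Let $K\subset\mathbb R^n$ be nonempty, closed and convex, and let $\hat x$ minimize the Euclidean norm $|y-Ax|$ over $K$. Stojnic's LASSO is the case $K=\{x:\|x\|_1\le\|\tilde x\|_1\}$. His signed LASSO adds the constraint $x\ge0$. Put
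$$S=\frac{K-\tilde x}{\sigma},\qquad \hat w=\frac{\hat x-\tilde x}{\sigma},\qquad \hat\rho=\frac1\sigma\inf_{x\in K}|y-Ax| .$$

Write $\Pi$ for metric projection. For $h\sim N(0,I_n)$ and $t>0$, let $w_t=\Pi_S(h/t)$. Whenever $t_*$ appears, it is assumed to solve the usual fixed-point equation
$$t_*^2\,(1+\mathbb E|w_{t_*}|^2)=m .$$
For bounded $K$ a solution exists by continuity; see [5] for the general criterion. Set
$$w_*=w_{t_*},\quad r^2=\mathbb E|w_*|^2,\quad \lambda=\sqrt{1+r^2}=\frac{\sqrt m}{t_*},\quad \mathrm{df}=t_*\mathbb E\langle h,w_*\rangle,\quad \rho_*=\frac{m-\mathrm{df}}{t_*}.$$
Throughout, $\xi,\xi',\xi''$ are standard normal, $\varphi$ is the standard Gaussian density in the relevant dimension, and $\chi_k$ is a chi variable, with $\chi_0=0$.

### 1.2 Previous results

Stojnic [1, Theorem 1] treats the proportional regime, strictly below the $\ell_1$ phase transition. For each fixed $\varepsilon$, he shows that $|\hat w|$ and $\hat\rho$ lie within a factor $1\pm\varepsilon$ of their predicted values with probability $1-e^{-c(\varepsilon)n}$. The exponent $c(\varepsilon)$ is unspecified. His method became the convex Gaussian min-max theorem [2, 3, 4].

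The strongest result I know for general $K$ is due to Han [5]. Let $\tilde x\in K$, let $\delta$ be the statistical dimension of the tangent cone at $\tilde x$, and put $\mathfrak L=\log(1+\delta)+\log\log(16n)$. In our notation, Han proves $|\hat w|/r\to1$ in probability when
$$r=O(1),\qquad mr^2\gg\mathfrak L,\qquad \liminf\rho_*/t_*>0. \tag{1}$$
He gives no rate, and remarks that an optimal error bound "seems to require genuinely new ideas".

For the penalized LASSO, the known accuracy of the risk prediction is about $n^{-1/4}$ [6, 7]. Li and Wei [8] obtain $n^{-1/3}\log n$ for the associated message-passing iterates. Lecué and Shang [9] determine the penalized error up to constant factors. Louart [10] proves a central limit theorem for linear functionals of smooth estimators with a quadratic regularizer.

To my knowledge, the exact law, the optimal rate, and the limiting fluctuations of the LASSO error were not known.

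### 1.3 New results

Let $Q\subset\mathbb R^{n+1}$ be the closed cone generated by $S\times\{1\}$, and let $e$ be the last basis vector. For $Z\in\mathbb R^{n+1}$ write
$$X=X(Z)=\Pi_QZ,\qquad T=\langle X,e\rangle\ge0,\qquad X=T\cdot(W,1)\ \text{ when }T>0 .$$
Put $W=0$ when $T=0$. The Jacobian $J$ of $\Pi_Q$ exists a.e. and is symmetric with spectrum in $[0,1]$. Hence
$$\det(I-J(Z)+\zeta J(Z))=\sum_d p_d(Z)\,\zeta^d$$
defines a probability vector $(p_d(Z))$. For polyhedral $Q$, it is the point mass at the dimension of the face containing $X$ in its relative interior.

For $\rho\ge0$ define a law $\mathbb P_\rho$ as follows. Draw $Z\sim N(\rho e,I_{n+1})$. Given $Z$, draw $D\sim(p_d(Z))$, and add an independent Poisson variable to obtain
$$N=D+\mathrm{Poisson}(\rho T).$$

**Theorem 1 (exact law).** Let $m,n,K,\tilde x$ and $\sigma>0$ be arbitrary.

(a) Almost surely on $\{\hat\rho>0\}$, the minimizer exists and is unique. Moreover, $\hat w=W(\hat Z)$ for a random vector $\hat Z$ such that, for all measurable $\psi\ge0$,
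$$\mathbb E[\psi(\hat\rho,\hat Z);\,\hat\rho>0]=2\int_0^\infty\mathbb E_\rho[\,T\,\psi(\rho,Z);\,N=m\,]\,d\rho . \tag{2}$$

(b) For every $\rho\ge0$, we have $\mathbb P(\hat\rho>\rho)=2\,\mathbb P_\rho(N\in\{m-1,m-3,\dots\})$ and
$$\mathbb P_\rho(N<m)\le\mathbb P(\hat\rho>\rho)\le\mathbb P_\rho(N\le m). \tag{3}$$

**Theorem 2 (optimal concentration).** There are universal constants $c,C>0$ such that, for $1\le s\le c\sqrt m/\lambda^2$ and every 1-Lipschitz $\psi:\mathbb R^n\to\mathbb R$,
$$\mathbb P\big(|\hat\rho-\max(\rho_*,0)|>C\lambda s\big)\le Ce^{-s^2},$$
$$\mathbb P\Big(\hat\rho>0,\ |\psi(\hat w)-\mathbb E\psi(w_*)|>\frac{C\lambda^3s}{\sqrt m}\Big)\le C\lambda e^{-s^2}.$$
The second bound also holds for $\big||\hat w|-r\big|$.

The first bound gives $\mathbb P(\hat\rho=0)\le Ce^{-s^2}$ when $m-\mathrm{df}>Cs\sqrt m$. In Stojnic's regime, $\lambda=O(1)$ and $m-\mathrm{df}\asymp m$ (Section 6). So for small $\varepsilon$ we get
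$$\mathbb P\big(\big||\hat w|-r\big|>\varepsilon\big)\le C'e^{-c'\varepsilon^2m}.$$
Both scales, $\lambda$ and $\lambda^3/\sqrt m$, are attained (Section 7). This supplies the optimal bound left open by Han, for Gaussian noise. It also gives $|\hat w|/r\to1$ under
$$\lambda^4\log(2\lambda)=o(m),\qquad mr^2\to\infty,\qquad (m-\mathrm{df})/\sqrt m\to\infty,$$
which relaxes all three conditions in (1).

To describe the fluctuations, put
$$M=\langle h,w_*\rangle-\tfrac12t_*|w_*|^2,\qquad Y=\big(\sqrt m\,(|w_*|^2-r^2),\ \mathbb EM-M\big).$$

**Theorem 3 (fluctuations).** Consider a sequence of problems with
$$m\to\infty,\qquad\lambda\to\bar\lambda<\infty,\qquad \rho_*/t_*\to\varrho>0. \tag{4}$$

(a) If $\operatorname{Var}M\to\varsigma$, then $\hat\rho-\rho_*\Rightarrow N(0,\ \varsigma+1-\bar\lambda^2/2)$.

(b) Suppose that $Y\Rightarrow N(0,\Sigma)$ and that, for some constant $a$ and every real $\tau$,
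$$t_*\big(|w_{t_*+\tau}|^2-|w_*|^2\big)\to-2a\tau\quad\text{in probability}. \tag{5}$$
Then
$$\Big((1-a/\bar\lambda^2)\sqrt m\,(|\hat w|^2-r^2),\ \hat\rho-\rho_*\Big)\Rightarrow N\left(0,\ \Sigma+\begin{pmatrix}-2a^2&a\bar\lambda\\ a\bar\lambda&1-\bar\lambda^2/2\end{pmatrix}\right).$$

For the LASSO, these hypotheses hold with explicit constants. For $\mu\in[0,\infty]$, $g\in\mathbb R$ and $\theta\ge0$, define
$$u=\operatorname{median}(g-\theta,\,-\mu,\,g+\theta),\qquad \ell=\max(g-\theta,\,-\mu,\,-g-\theta-2\mu),$$
$$\iota=\operatorname{sign}(\mu+g)\,\mathbf 1\{|\mu+g|>\theta\}.$$
For finite $\mu$, $u$ is the error of soft-thresholding $\mu+g$ at level $\theta$, and $\ell=|\mu+u|-\mu$.

**Theorem 4 (central limit theorem for the LASSO).** Let $K=\{\|x\|_1\le\|\tilde x\|_1\}$. Assume (4) and $m/n\to\alpha\in(0,\infty)$. Assume that the empirical law of $\mu_i=t_*|\tilde x_i|/\sigma$ converges weakly on $[0,\infty]$ to the law of a variable $\mu$ with $\mathbb P(\mu>0)>0$ and $\mathbb P(\mu<\infty)>0$.

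Let $g\sim N(0,1)$ be independent of $\mu$, and let $\theta>0$ be the unique root of $\mathbb E\ell=0$. Put $p=\mathbb E\iota^2$, $q=\mathbb E[\iota u]$ and $\gamma=\bar\lambda^2/\alpha$. Then Theorem 3(b) applies with
$$a=\gamma\Big(\mathbb E[\iota^2u^2]-\frac{q^2}{p}\Big)<\bar\lambda^2,\qquad
\Sigma=\gamma\,\mathbb E\operatorname{Cov}\left[\begin{pmatrix}\bar\lambda\,(u^2-2q\ell/p)\\ \theta\ell+u^2/2-gu\end{pmatrix}\,\middle|\,\mu\right].$$

Stojnic's worst case, in which the nonzero entries of $\tilde x$ are infinite, is the case where $S$ is the $\ell_1$ descent cone. There $r^2=\delta/(m-\delta)$, and the exact law is elementary.

**Corollary 5 (cones).** Let $S$ be a closed convex cone, and let $V$ be distributed according to its conic intrinsic volumes. Then, with independent chi variables,
$$\mathbb E[\psi(\hat\rho,|\hat w|);\,\hat\rho>0]=\sum_{j<m}\mathbb P(V=j)\ \mathbb E\,\psi\big(\chi_{m-j},\ \chi'_j/\chi''_{m-j+1}\big).$$

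**Scope and credit.** As in [1], the design and the noise are Gaussian. Han's first-order result also allows other noise laws, which I do not treat. I also do not treat penalized estimators.

Appending the noise to $A$ as a column is taken from [1]. The face-by-face computation extends the classical chi-bar-square argument behind the conic Steiner formula [12]. Theorem 1(b) is a non-central version of the conic Crofton formula and its interlacing inequalities [11]. Section 5 borrows the idea of removing chi-square noise from Goldstein, Nourdin and Peccati [13], and uses Chatterjee's second-order Poincaré argument [14].

## 2. Preliminaries

We use the Gaussian Poincaré inequality and three other standard facts.

* **Moreau's decomposition.** We have $\Pi_QZ=x$ if and only if $x\in Q$, $Z-x\in Q^\circ$ and $x\perp Z-x$. Also $\nabla|\Pi_QZ|^2=2\Pi_QZ$.
* **The Maurey–Pisier inequality** [15]. For locally Lipschitz $F$ and $p\ge2$, we have $\|F(h)-\mathbb EF(h)\|_{L^p}\le C\sqrt p\,\big\||\nabla F(h)|\big\|_{L^p}$.
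* **Weak continuity of Jacobians** [16, Theorem 8.20]. If uniformly Lipschitz maps $F_l:\mathbb R^d\to\mathbb R^d$ converge locally uniformly to $F$, then $\det\nabla F_l\to\det\nabla F$ weak-$*$ in $L^\infty$.

**Lemma 6.** Let $R_t=t(1+|w_t|^2)-\langle h,w_t\rangle$. Then $X(h,R_t)=t(w_t,1)$. Conversely, if $T=T(h,z)>0$, then $W(h,z)=w_T$.

*Proof.* Put $b=h-tw_t$. Then $(h,R_t)-t(w_t,1)=(b,-\langle b,w_t\rangle)$. For $w\in S$, the inner product of this vector with $(w,1)$ is $\langle b,w-w_t\rangle\le0$, with equality at $w=w_t$. Moreau's decomposition gives the first claim. Conversely, it gives $\langle h-TW,w-W\rangle\le0$ for all $w\in S$, which means $W=w_T$. ∎

Write $R=R_{t_*}$ and $X_*=t_*(w_*,1)$. Then
$$R=t_*+\tfrac12t_*|w_*|^2-M,\qquad \mathbb ER=\rho_* .$$
Since $M=\max_{w\in S}\big(\langle h,w\rangle-t_*|w|^2/2\big)$, we have $\nabla M=w_*$. The map $h\mapsto w_*$ is $1/t_*$-Lipschitz, so $|\nabla R|\le2|w_*|$.

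The derivative $\partial_z|X(h,z)|^2=2T$ is nondecreasing and 2-Lipschitz in $z$. Hence, with $\Delta=z-R$,
$$|X(h,z)-X_*|\le|\Delta|,\qquad 0\le|X(h,z)|^2-|X_*|^2-2t_*\Delta\le\Delta^2. \tag{6}$$

**Lemma 7.** Let $Q_l$ be increasing polyhedral cones whose union is dense in $Q$, and let $\mathbb E^l_\rho$ denote the corresponding expectations. For every $k$ and every continuous $f$ of at most linear growth,
$$\mathbb E^l_\rho[f(Z,X);N=k]\to\mathbb E_\rho[f(Z,X);N=k].$$

*Proof.* We have $\Pi_{Q_l}\to\Pi_Q$ locally uniformly. Apply weak continuity of Jacobians to $\mathrm{Id}+(\zeta-1)\Pi_{Q_l}$, for $n+2$ values of $\zeta$. This gives $p_d^l\to p_d$ weak-$*$ for each $d$.

Let $\pi_j(x)=e^{-x}x^j/j!$. The left side of the claim equals
$$\sum_{d\le k}\int p_d^l(Z)\cdot f(Z,X_l)\,\pi_{k-d}(\rho T_l)\,\varphi(Z-\rho e)\,dZ .$$
The factor multiplying $p_d^l$ converges in $L^1$ by dominated convergence, which proves the claim. ∎

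**Lemma 8.** Under $\mathbb P_\rho$, given $N=k$, the length $|X|$ is a $\chi_k$ variable independent of the direction of $X$. For $\rho=0$ this holds for every closed convex cone.

*Proof.* First let $Q$ be polyhedral. Let $F$ be a face whose span $L$ has dimension $d$. The event $X\in\operatorname{relint}F$ is the intersection of the independent events $P_LZ\in\operatorname{relint}F$ and $P_{L^\perp}Z\in Q^\circ$. On this event $X=P_LZ$ has density on $F$ proportional to $\exp(-|x|^2/2+\rho\langle e,x\rangle)$.

Multiplying by the Poisson weight $\pi_j(\rho\langle e,x\rangle)$ gives a multiple of $\langle e,x\rangle^je^{-|x|^2/2}$. In polar coordinates, the radius is therefore $\chi_{d+j}$, independent of the direction.

Thus $(N,X)$ has the law of $(N,\chi_N\Theta)$, where $\Theta$ is a unit vector and the family $(\chi_k)$ is independent of $(N,\Theta)$. By Lemma 7 and compactness of the sphere, this representation passes to general $Q$. ∎

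## 3. Proof of Theorem 1

The matrix $B=[-A,\ v/\sigma]$ is standard Gaussian, and $\hat\rho=\inf\{|Bx|:x\in S\times\{1\}\}$.

**Optimality.** Let $x\in S\times\{1\}$ and $\rho=|Bx|>0$. Then $x$ is optimal if and only if $\langle B^{\mathsf T}Bx,x'\rangle\ge\rho^2$ for all $x'\in S\times\{1\}$. Equivalently,
$$\nu(x):=\rho e-B^{\mathsf T}Bx/\rho\in Q^\circ .$$
We always have $\nu(x)\perp x$. At the optimum, define
$$\hat Z=\chi\,x/|x|+\nu(x),$$
where $\chi\sim\chi_{m+1}$ is independent of $B$. By Moreau's decomposition $X(\hat Z)=\chi x/|x|$, so $W(\hat Z)=\hat w$.

**Uniqueness.** For compact $S$, the function $B\mapsto\hat\rho(B)$ is Lipschitz, hence differentiable a.e. Fix a point of differentiability with $\hat\rho>0$, and a minimizer $x$. Then $|B'x|\ge\hat\rho(B')$ for all $B'$, with equality at $B$. So $\nabla\hat\rho=(Bx/\hat\rho)\,x^{\mathsf T}$. This determines $x$, because its last coordinate is 1.

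For general $S$, two distinct minimizers would both be minimizers over the intersection of $S$ with some ball of integer radius. So there is a.s. at most one minimizer on $\{\hat\rho>0\}$.

**Formula (2) for polytopes.** Let $S$ be a polytope. Let $F\neq\{0\}$ be a face of $Q$ whose span $L$ has dimension $d$. Put
$$\omega=|P_Le|>0,\qquad e_L=P_Le/\omega,\qquad L_0=L\cap e^\perp .$$
An optimum lying in $\operatorname{relint}F$ minimizes $|Bx|$ over the affine space $e_L/\omega+L_0$. If $d>m$, that minimum is a.s. zero. So assume $k:=m-d+1\ge1$.

Write $B_0=B|_{L_0}$. The minimizer over the affine space is
$$x_F=(e_L+\beta)/\omega,\qquad \beta=-(B_0^{\mathsf T}B_0)^{-1}B_0^{\mathsf T}Be_L .$$
Put $\rho_F=|Bx_F|$, $X_F=\chi x_F/|x_F|$ and $\nu_F=\nu(x_F)$. We find their joint law in three steps.

1. The quantity $\omega\rho_F$ is the distance from $Be_L$ to the range of $B_0$. It is therefore a $\chi_k$ variable independent of $\beta$.

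2. Given $B_0$, we have $\beta\sim N(0,(B_0^{\mathsf T}B_0)^{-1})$. Integrating over the Wishart law gives a density proportional to $(1+|\beta|^2)^{-(m+1)/2}$. This is the law of $g_0/\chi_{k+1}$, where $g_0$ is an independent standard Gaussian vector in $L_0$. The vector $\chi_{k+1}e_L+g_0$ has length $\chi_{m+1}$, independent of its direction. Hence $X_F$ has the law of $\chi_{k+1}e_L+g_0$, and is independent of $\rho_F$.

3. The normal equations give $\nu_F\perp L_0$. Since also $\nu_F\perp x_F$, we have $\nu_F\in L^\perp$. Now $B|_{L^\perp}$ is independent of $(B|_L,\chi)$. So given the latter, $\nu_F\sim N(\rho_FP_{L^\perp}e,\ I_{L^\perp})$.

Let $f_k$ be the density of $\chi_k$. Legendre's duplication formula gives
$$f_k(b)\,f_{k+1}(b')=\sqrt{\frac2\pi}\,\frac{b^{k-1}b'^{\,k}}{(k-1)!}\,e^{-(b^2+b'^2)/2}=2b'\,\varphi(b'-b)\,\pi_{k-1}(bb'). \tag{7}$$
Write $Z=b'e_L+g_0+\nu$ with $b'>0$, $g_0\in L_0$ and $\nu\in L^\perp$. By the three steps and (7), the density of $(\rho_F,\ X_F+\nu_F)$ at $(\rho,Z)$ is
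$$\omega f_k(\omega\rho)\,f_{k+1}(b')\,\varphi(g_0)\,\varphi(\nu-\rho P_{L^\perp}e)=2\,\omega b'\,\varphi(Z-\rho e)\,\pi_{m-d}(\rho\,\omega b').$$

The point $x_F$ is optimal and lies in $\operatorname{relint}F$ exactly when $X_F\in\operatorname{relint}F$ and $\nu_F\in Q^\circ$. This is the condition $\Pi_QZ\in\operatorname{relint}F$. On that set, $T=\omega b'$ and $D=d$ a.e. Summing over faces proves (2) for polytopes.

**Formula (2) in general.** Take increasing polytopes $S_l$ whose union is dense in $S$. Then $\hat\rho_l\downarrow\hat\rho$. Since $T|W|\le|Z|$, formula (2) for $S_l$ gives, for all $b,H>0$,
$$\mathbb P(0<\hat\rho_l\le b,\ |\hat w_l|>H)\le 2b(\sqrt{n+1}+b)/H .$$
By Fatou's lemma, the event $\{\hat\rho>0,\ |\hat w_l|\to\infty\}$ is null. So a minimizer exists a.s. on $\{\hat\rho>0\}$.

This minimizer is unique, and a closed convex function with a unique minimizer has bounded sublevel sets. Hence $\hat w_l\to\hat w$ and $\hat Z_l\to\hat Z$ a.s. on $\{\hat\rho>0\}$.

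Now take $\psi$ continuous with compact support in $(0,\infty)\times\mathbb R^{n+1}$. On $\{\hat\rho=0\}$ the integrand on the left of (2) is eventually zero, so the left side converges by bounded convergence. The right side converges by Lemma 7 and bounded convergence in $\rho$. This proves (a).

**Part (b).** Let $\hat\rho^{(k)}$ be the residual of the problem with $k$ rows. Put $G_k(\rho)=\mathbb P(\hat\rho^{(k)}>\rho)$ and $G_0=0$. By (2), $\hat\rho^{(k)}$ has density $g_k(\rho)=2\mathbb E_\rho[T;N=k]$ on $(0,\infty)$.

Fix $\zeta\in(0,1)$ and put $b=(\zeta^{-2}-1)/2$. Then
$$\mathbb Ee^{-b\chi_k^2}=\zeta^k,\qquad \mathbb E[\chi_ke^{-b\chi_k^2}]=\zeta^{k+1}\,\mathbb E\chi_k .$$
By Lemma 8, $\mathbb E_\rho\zeta^N=\mathbb E_\rho e^{-b|X|^2}$, and
$$-\frac{d}{d\rho}\mathbb E_\rho\zeta^N=b\,\mathbb E_\rho\big[2Te^{-b|X|^2}\big]=\frac{1-\zeta^2}{2\zeta}\sum_{k\ge1}g_k(\rho)\zeta^k .$$
As $\rho\to\infty$ we have $|X|\to\infty$, because $Q$ contains a vector with positive last coordinate. Integrating from $\rho$ to $\infty$ therefore gives
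$$\sum_{k\ge1}G_k(\rho)\zeta^k=\frac{2\zeta}{1-\zeta^2}\,\mathbb E_\rho\zeta^N .$$
Comparing coefficients proves the formula in (b).

In particular, $G_k+G_{k+1}=2\mathbb P_\rho(N\le k)$. Adding a row cannot decrease the residual, so $G_{m-1}\le G_m\le G_{m+1}$. This gives (3). ∎

## 4. Proof of Theorem 2

Write $t=t_*$. The assumption on $s$ says $\lambda s\le ct$. We choose $c$ small after fixing the universal constants $C_1,C_2,C_3$ below.

**Step 1: a good set.** Apply the Maurey–Pisier and Markov inequalities with $p=2s^2$. They give a set $\mathcal G\subset\mathbb R^n$ with $\mathbb P(h\notin\mathcal G)\le3e^{-2s^2}$ on which
$$t\big||w_*|-r\big|\le C_1s,\qquad t|\psi(w_*)-\mathbb E\psi(w_*)|\le C_1s,\qquad |R-\rho_*|\le C_1\lambda s .$$
The first bound also uses $0\le r-\mathbb E|w_*|\le1/t$, which follows from the Poincaré inequality. The third uses $|\nabla R|\le2|w_*|$ and $\big\||w_*|\big\|_{L^p}\le r+C\sqrt p/t\le C\lambda$.

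On $\mathcal G$ we have $\big||X_*|-\sqrt m\big|\le C_1s$. Therefore
$$\sqrt{1+|w_*|^2}\le2\lambda,\qquad\big||X_*|^2-m\big|\le3C_1\lambda st. \tag{8}$$

**Step 2: the residual.** Let $c_0=\inf_{m\ge1}\min\{\mathbb P(\chi_m^2\le m),\mathbb P(\chi_m^2\ge m)\}>0$. By (3) and Lemma 8, for $\rho\ge0$,
$$c_0\,\mathbb P(\hat\rho>\rho)\le\mathbb P_\rho(|X|^2\le m),\qquad c_0\,\mathbb P(\hat\rho\le\rho)\le\mathbb P_\rho(|X|^2\ge m).$$
Put $C_2=5C_1+2$ and $\rho_\pm=\rho_*\pm C_2\lambda s$. Write $Z=(h,\rho+\xi)$, and suppose $h\in\mathcal G$ and $|\xi|\le2s$.

* If $\rho\ge\rho_+$, then $\Delta\ge4C_1\lambda s$. By (6) and (8), $|X|^2>m$.
* If $\rho=\rho_-$, then $-t\le\Delta\le-4C_1\lambda s$. By (6) and (8), $|X|^2\le|X_*|^2-t|\Delta|<m$.

Use the first case with $\rho=\max(\rho_+,0)$, and the second if $\rho_-\ge0$. We obtain
$$\mathbb P\big(\rho_-\le\hat\rho\le\max(\rho_+,0)\big)\ge1-Ce^{-2s^2}. \tag{9}$$
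This proves the first assertion.

**Step 3: the error.** Let $I=[\rho_-,\rho_+]$. The key fact is that $\int_0^\infty T\pi_j(\rho T)\,d\rho\le1$ for every $j$. So by (2), on the event $\{\hat\rho>0,\ \hat\rho\in I\}$ the vector $\hat Z=(\hat h,\hat z)$ has density at most
$$2\,\varphi(h)\,\varphi(\operatorname{dist}(z,I)).$$
The part of this event on which $\hat h\notin\mathcal G$ or $\operatorname{dist}(\hat z,I)>2s$ therefore has probability at most
$$2(1+|I|)\,\mathbb P(h\notin\mathcal G)+2\,\mathbb P(|\xi|>2s)\le C\lambda e^{-s^2}.$$

On the remaining part, evaluate $w_*$ and $R$ at $\hat h$. Then $|\Delta|\le C_3\lambda s\le t/2$, so $T\ge t/2$ by (6). Also
$$T(\hat w-w_*)=(T\hat w-tw_*)-(T-t)w_* .$$
Cauchy–Schwarz, (6) and (8) give
$$|\hat w-w_*|\le\frac{|\Delta|\sqrt{1+|w_*|^2}}{T}\le\frac{4C_3\lambda^3s}{\sqrt m}.$$
Combine this with (9) and the first two bounds of Step 1. ∎

## 5. Proof of Theorem 3

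We prove (b) first. Write $t=t_*$, fix $\eta\in\mathbb R$, and work under $\mathbb P_\rho$ with $\rho=\rho_*+\eta$. By (4), $\rho$ is eventually positive. Write $Z=(h,\rho+\xi)$ and
$$U=\sqrt m\,(|W|^2-r^2),\qquad G=\frac{|X|^2-m}{2t},\qquad L=\frac{N-m}{2t},\qquad L_0=\frac{D+\rho T-m}{2t}.$$

**Step 1: linearization.** Since $\operatorname{Var}R\le4r^2$, we have $\Delta=\rho+\xi-R=O_P(1)$. By (6),
$$G=\tfrac12t(|w_*|^2-r^2)+\Delta+o_P(1)=\eta+\xi-Y_2+o_P(1). \tag{10}$$
Also $\tau:=T-t=O_P(1)$. By Lemma 6, $W=w_{t+\tau}$ with probability tending to one.

The function $t'\mapsto|w_{t'}|$ is nonincreasing, because $w_{t'}$ maximizes $\langle h,w\rangle-t'|w|^2/2$ over $S$. Hence (5) holds locally uniformly in $\tau$, and
$$U=Y_1-2a\bar\lambda\tau+o_P(1).$$
Expanding $|X|^2=(t+\tau)^2(\lambda^2+U/\sqrt m)$ gives $G=\bar\lambda^2\tau+U/(2\bar\lambda)+o_P(1)$. Eliminating $\tau$ yields
$$(1-a/\bar\lambda^2)\,U+(2a/\bar\lambda)\,G=Y_1+o_P(1). \tag{11}$$

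Put $\Psi=\big((1-a/\bar\lambda^2)U,\ \eta\big)$ and $\kappa=(2a/\bar\lambda,\ -1)$. Then (10) and (11) say that
$$\Psi+G\kappa=Y-(0,\xi)+o_P(1)\ \Rightarrow\ N\big(0,\ \Sigma+\operatorname{diag}(0,1)\big).$$

**Step 2: removing the auxiliary noise.** Since $|X|^2/m\to1$, Lemma 8 gives $N/m\to1$ in probability. The same lemma and a quantile coupling of $\chi_N^2$ with a normal variable give
$$G=L+(\bar\lambda/\sqrt2)\,\xi'+o_P(1),\qquad \xi'\text{ independent of }(W,N).$$
Next, $\rho T/t^2\to\varrho$ in probability. Put $b=\sqrt\varrho/2$. A quantile coupling of the Poisson variable gives
$$L=L_0+b\,\xi''+o_P(1),\qquad\xi''\text{ independent of }(Z,D).$$
Divide characteristic functions and apply Lévy's continuity theorem, once for each coupling. We get
$$\Psi+L\kappa\Rightarrow P,\qquad \Psi+L_0\kappa\Rightarrow P^0,$$
where
$$P\sim N\big(0,\ \Sigma+\operatorname{diag}(0,1)-\tfrac12\bar\lambda^2\kappa\kappa^{\mathsf T}\big),\qquad P^0+b\,\xi''\kappa\overset d=P,$$
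with $\xi''$ independent of $P^0$. The law of $P$ is the limit claimed in the theorem. Neither law depends on $\eta$.

The second coordinate of $\Psi+L_0\kappa$ is $\eta-L_0$. Therefore
$$(\Psi,\,L_0)\Rightarrow\big(P^0-(\eta-P_2^0)\kappa,\ \ \eta-P_2^0\big).$$

**Step 3: applying the exact law.** Let $\varphi_b$ be the $N(0,b^2)$ density. The local limit theorem for the Poisson distribution gives
$$2T\,\mathbb P_\rho(N=m\mid Z,D)=\varphi_b(L_0)+o_P(1).$$
Let $\hat P$ be the random vector in the statement of the theorem, and let $\psi\ge0$ be bounded and continuous. By (2) and two applications of Fatou's lemma,
$$\liminf\mathbb E[\psi(\hat P);\,\hat\rho>0]\ \ge\ \int_{\mathbb R}\mathbb E\Big[\psi\big(P^0-(\eta-P_2^0)\kappa\big)\,\varphi_b(\eta-P^0_2)\Big]\,d\eta=\mathbb E\psi(P).$$
Taking $\psi=1$ shows that $\mathbb P(\hat\rho>0)\to1$. Applying the inequality to both $\psi$ and $\sup\psi-\psi$ gives $\hat P\Rightarrow P$. This proves (b).

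**Part (a).** Run the same argument with second coordinates only. It then uses (10), but neither (5) nor (11). It remains to show $M-\mathbb EM\Rightarrow N(0,\varsigma)$.

Let $h'$ be an independent copy of $h$, and put
$$\Gamma=\int_0^1\big\langle w_*(h),\ \mathbb E_{h'}\,w_*(xh+\sqrt{1-x^2}\,h')\big\rangle\,dx .$$
The Gaussian covariance identity gives $\mathbb E[(M-\mathbb EM)f(M)]=\mathbb E[\Gamma f'(M)]$. In particular, $\mathbb E\Gamma=\operatorname{Var}M$. Since $w_*$ is $1/t$-Lipschitz, the Poincaré inequality gives $\operatorname{Var}\Gamma\le4r^2/t^2$.

The characteristic function $\phi$ of $M-\mathbb EM$ therefore satisfies
$$|\phi'(x)+x\operatorname{Var}(M)\,\phi(x)|\le2r|x|/t\to0 .$$
Hence $\phi(x)\to e^{-\varsigma x^2/2}$. ∎

**Remark.** Stojnic's surrogate minimizes $|g|\sqrt{1+|w|^2}-\langle h,w\rangle$ over $S$, where $g\sim N(0,I_m)$ is independent of $h$. Its solution is $W(h,z)$, with $z$ chosen so that $|X(h,z)|=|g|$. By (6), $\Delta=O_P(1)$. So (11) holds with $G=(|g|^2-m)/(2t)$, which is independent of $h$. The surrogate thus has variance $\Sigma_{11}+2a^2$ where the true estimator has $\Sigma_{11}-2a^2$. It predicts the limit correctly, but overstates the fluctuations whenever $a\neq0$.

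## 6. Proof of Theorem 4

By symmetry, assume $\tilde x\ge0$.

The function $\theta\mapsto\mathbb E\ell$ has derivative $-\mathbb E\iota^2<0$. It is positive at $0$ because $\mathbb P(\mu<\infty)>0$, and it tends to $-\mathbb E\mu\in[-\infty,0)$ as $\theta\to\infty$. So it has a unique root $\theta$.

For a function $f(\mu,g,\theta)$, write $f_i(\varepsilon,\vartheta)=f((1+\varepsilon)\mu_i,h_i,\vartheta)$. Let $t=(1+\varepsilon)t_*$. Projection onto an $\ell_1$ ball is soft-thresholding. So, when $\sum_i\ell_i(\varepsilon,0)>0$,
$$t\,w_t=\big(u_i(\varepsilon,\hat\theta_\varepsilon)\big)_{i\le n},\qquad\text{where }\ \sum_i\ell_i(\varepsilon,\hat\theta_\varepsilon)=0 .$$
For $\varepsilon\to0$, that condition holds with probability tending to one. Let $\theta_n$ solve $\sum_i\mathbb E\ell_i(0,\theta_n)=0$. Then $\theta_n\to\theta$.

**An expansion.** Let $f$ be one of $\ell$, $u^2$ and $F:=gu-u^2/2-\theta\ell$. For $|\varepsilon|\le1/2$ and $\vartheta$ near $\theta$, both $f_i$ and its Lipschitz constant in $(\varepsilon,\vartheta)$ are at most $C(1+h_i^2)$. This is uniform in $\mu_i$, because $f$ varies with $\mu$ only when $\mu\le|g|+\vartheta$. By dominated convergence, the expected partial derivatives are continuous in $(\mu,\varepsilon,\vartheta)$, including at $\mu=\infty$.

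At $\varepsilon=0$ we have, almost everywhere,
$$\partial_\vartheta\ell=-\iota^2,\quad\partial_\varepsilon\ell=\ell-\iota u,\quad\partial_\vartheta u^2=-2\iota u,\quad\partial_\varepsilon u^2=2(1-\iota^2)u^2,\quad\partial_\vartheta F=-\ell .$$

Take $\varepsilon=\tau/t_*=O(n^{-1/2})$ and $\vartheta=\theta_n+x/\sqrt n$. The sum of the increments $f_i(\varepsilon,\vartheta)-f_i(0,\theta_n)$ has variance $O(1)$. Hence
$$\sum_if_i(\varepsilon,\vartheta)=\sum_if_i(0,\theta_n)+n\varepsilon\,\mathbb E\partial_\varepsilon f+n(\vartheta-\theta_n)\,\mathbb E\partial_\vartheta f+o_P(\sqrt n). \tag{12}$$
The Lipschitz bound makes (12) locally uniform in $x$. From now on, $f_i$ means $f_i(0,\theta_n)$.

**The threshold and the error.** Apply (12) to $\ell$. Since $\sum_i\ell_i=O_P(\sqrt n)$ and $\ell$ is monotone in $\vartheta$,
$$\hat\theta_\varepsilon-\theta_n=\frac1{np}\sum_i\ell_i-\frac qp\,\varepsilon+o_P(n^{-1/2}).$$
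Now apply (12) to $u^2$ and to $F$, noting that $t_*M=\sum_iF_i(0,\hat\theta_0)$. This gives
$$t^2|w_t|^2=\sum_i\Big(u_i^2-\frac{2q}p\ell_i\Big)+2n\varepsilon\Big(\mathbb E[(1-\iota^2)u^2]+\frac{q^2}p\Big)+o_P(\sqrt n),$$
$$t_*M=\sum_iF_i+o_P(\sqrt n).$$

Divide the first expansion by $t^2=(1+\varepsilon)^2t_*^2$ and subtract its value at $\varepsilon=0$. Using $n/t_*^2\to\gamma$ and the law of large numbers, we get
$$|w_t|^2-|w_*|^2=-2\gamma\varepsilon\big(\mathbb E[\iota^2u^2]-q^2/p\big)+o_P(n^{-1/2}).$$
This is (5).

At $\varepsilon=0$, Lyapunov's theorem gives $Y-c_n\Rightarrow N(0,\Sigma)$ for some deterministic $c_n$. The vector $Y$ is centered, and it is bounded in $L^2$ by the Poincaré inequality. So $c_n\to0$.

Finally, $a\le\gamma\,\mathbb Eu^2=\lim r^2<\bar\lambda^2$. ∎

**Stojnic's regime is covered.** Let $\mathcal D\supset S$ be the closed descent cone and $\delta=\mathbb E|\Pi_{\mathcal D}h|^2$. Since $0\in S$, the vector $x=t_*w_*$ satisfies
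$$|x|^2\le\langle h,x\rangle\le|\Pi_{\mathcal D}h|\,|x| .$$
Hence $t_*^2\ge m-\delta$ and $0\le\mathrm{df}\le\delta$. Strictly below the phase transition we have $m-\delta\asymp m$ [11]. So $\lambda=O(1)$ and $\rho_*/t_*\asymp1$.

If a positive fraction of the $|\tilde x_i|$ have order at least $\sigma/\sqrt n$, then every subsequence has a further subsequence satisfying the hypotheses of Theorem 4.

## 7. Cones, optimality and the critical window

**Proof of Corollary 5.** Here $Q=S\times[0,\infty)$. For $Z=(h,z)$ with $z>0$, we have
$$T=z,\qquad W=\Pi_S(h)/z,\qquad D=1+V,$$
where $V$ is the dimension variable of $\Pi_S$ at $h$. By Lemma 8, given $V=j$ we have $|\Pi_Sh|\sim\chi_j$. This identifies the law of $V$ with the intrinsic volumes of $S$ [12].

On $\{V=j\}$ with $j<m$, the weight of $(\rho,z)$ in (2) is $2z\,\varphi(z-\rho)\,\pi_{m-j-1}(\rho z)$. By (7), this equals $f_{m-j}(\rho)\,f_{m-j+1}(z)$. For $j\ge m$ the weight is zero. ∎

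**The scales in Theorem 2 are optimal.** Let $S=[0,\infty)^n$. Then
$$V\sim\mathrm{Bin}(n,\tfrac12),\qquad \rho_*^2=t_*^2=m-\tfrac n2,\qquad r^2=\frac{n}{2t_*^2}.$$
Assume $\sqrt n\ll t_*^2=O(n)$. This allows every order of growth $1\lesssim\lambda\ll m^{1/4}$.

In Corollary 5, the variables $\chi^2_{m-V}$ and $\chi''^{\,2}_{m-V+1}$ have Gaussian fluctuations of order $\sqrt n$ around $t_*^2$. By the delta method:

* $\hat\rho-\rho_*$ is asymptotically normal with standard deviation of order $\sqrt n/t_*\asymp\lambda$.
* $|\hat w|-r$ is asymptotically normal with standard deviation of order $r\sqrt n/t_*^2\asymp\lambda^3/\sqrt m$.

So neither scale can be improved, and neither can the quadratic exponent. I do not claim that the prefactor $\lambda$ in the second probability bound is necessary.

**The critical window.** Let $S$ be the $\ell_1$ descent cone at a vector with $\lfloor\beta n\rfloor$ nonzero entries, where $0<\beta<1$. Put $\delta=\mathbb EV$ and $s_n^2=\operatorname{Var}V$. By [13], $s_n^2\asymp\delta\asymp n$ and $(V-\delta)/s_n\Rightarrow\xi$.

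Take $m=\lfloor\delta+xs_n\rfloor$ with $x\in\mathbb R$ fixed. Corollary 5 gives
$$\mathbb P(\hat\rho>0)=\mathbb P(V<m)\to\mathbb P(\xi<x).$$
Together with the law of large numbers for chi-square variables, it also gives
$$\mathcal L\Big(\frac{s_n}{\delta}\,|\hat w|^2\ \Big|\ \hat\rho>0\Big)\ \Rightarrow\ \mathcal L\Big(\frac1{x-\xi}\ \Big|\ \xi<x\Big).$$
Thus at the phase transition, where Stojnic's worst-case formula diverges, the squared error has order $\sigma^2\sqrt n$ and does not concentrate.

## References

1. M. Stojnic, *A framework to characterize performance of LASSO algorithms*, arXiv:1303.7291 (2013).
2. S. Oymak, C. Thrampoulidis, B. Hassibi, *The squared-error of generalized LASSO: a precise analysis*, Allerton (2013).
3. C. Thrampoulidis, S. Oymak, B. Hassibi, *The Gaussian min-max theorem in the presence of convexity*, arXiv:1408.4837.
4. C. Thrampoulidis, E. Abbasi, B. Hassibi, *Precise error analysis of regularized M-estimators in high dimensions*, IEEE Trans. Inform. Theory 64 (2018).
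5. Q. Han, *Noisy linear inverse problems under convex constraints: exact risk asymptotics in high dimensions*, Ann. Statist. 51 (2023); arXiv:2201.08435.
6. L. Miolane, A. Montanari, *The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning*, Ann. Statist. 49 (2021).
7. M. Celentano, A. Montanari, Y. Wei, *The Lasso with general Gaussian designs with applications to hypothesis testing*, Ann. Statist. 51 (2023).
8. G. Li, Y. Wei, *A non-asymptotic distributional theory of approximate message passing for sparse and robust regression*, arXiv:2401.03923.
9. G. Lecué, Z. Shang, *Sharp convergence rate of the estimation error of LASSO via the Feature Space Decomposition method*, arXiv:2610.30622.
10. C. Louart, *A central limit theorem for regularized M-estimators*, arXiv:2608.15034.
11. D. Amelunxen, M. Lotz, M. McCoy, J. Tropp, *Living on the edge: phase transitions in convex programs with random data*, Inf. Inference 3 (2014).
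12. M. McCoy, J. Tropp, *From Steiner formulas for cones to concentration of intrinsic volumes*, Discrete Comput. Geom. 51 (2014).
13. L. Goldstein, I. Nourdin, G. Peccati, *Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula*, Ann. Appl. Probab. 27 (2017).
14. S. Chatterjee, *Fluctuations of eigenvalues and second order Poincaré inequalities*, Probab. Theory Related Fields 143 (2009).
15. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206 (1986).
16. B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer (2008).
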